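\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The functional CLT for nonconventional polynomial arrays]{A short proof of the functional CLT for nonconventional polynomial arrays}
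\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of Hafouta's functional central limit theorem (CLT) for
\[
\cS_N(t)=N^{-\frac12}\sum_{n=1}^{[Nt]}F(\xi_{q_1(n,N)},\dots,\xi_{q_\ell(n,N)}),
\]
including the existence of the limiting covariances. Here $\{\xi_n\}$ is weakly dependent and the $q_i$'s are polynomials in two variables. The arithmetic part of the proof reduces to an elementary collinearity argument, and the probabilistic part to a decoupling lemma, one moment inequality and a differential equation for the characteristic function. The proof needs slower mixing than the original one. It also shows that for arbitrary polynomials with nonnegative integer coefficients, which involve $n$ and have nonconstant differences, the functional CLT holds along each residue class of $N$ modulo a fixed integer.
\end{abstract}
\maketitle

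\section{Introduction}
Averages of products $T^{q_1(n)}f_1\cdots T^{q_\ell(n)}f_\ell$, now called nonconventional, entered ergodic theory with Furstenberg's work on multiple recurrence \cite{Fur}, and Bergelson \cite{Be} studied them for polynomial times $q_i$. Their fluctuations are Gaussian when the underlying process mixes fast enough. Functional CLT's for sums of the variables $F(\xi_{q_1(n)},\dots,\xi_{q_\ell(n)})$ are due to Kifer \cite{Ki10}, to Kifer and Varadhan \cite{KV} and, for polynomials of unrestricted degrees, to Hafouta and Kifer \cite{HK}.

In a nonconventional \emph{array} \cite{Ki18} the times may also depend on the number $N$ of summands. One then considers
\begin{equation}\label{SN}
\cS_N(t)=N^{-\frac12}\sum_{n=1}^{[Nt]}F(\xi_{q_1(n,N)},\dots,\xi_{q_\ell(n,N)}),\qquad 0\le t\le1.
\end{equation}
Linear $q_i$'s were treated in Chapter 3 of \cite{book}. For a wide class of bivariate polynomials, Hafouta \cite{Ha} proved that the covariances of $\cS_N$ converge and that $\cS_N$ has a Gaussian limit (Theorems 2.3.1 and 2.3.3 there). The purpose of this paper is to prove both statements by a shorter and self-contained argument.

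The proof in \cite{Ha} is the only earlier one known to us. To obtain the covariances, it divides $[1,N]$ into regions on which the $q_i$'s are ordered and decomposes $F$ separately for each ordering. It then bounds polynomial differences from below, using Taylor expansions and Weyl's equidistribution theorem, and refers to \cite{book} for the linear polynomials. The Gaussian limit is deduced from a version, proved in \cite{book}, of Barbour's extension of Stein's method to processes \cite{Barb}.

We use none of these steps. Instead we show that when the equation $q_j(m,N)-q_i(n,N)=u$ has on the order of $N$ solutions in $[1,N]^2$, they lie on a rational line. This handles linear and nonlinear polynomials together, and the covariance becomes a sum over lines. A single moment inequality then gives tightness, the moment estimates needed for the finite dimensional CLT, and a strong law of large numbers (SLLN). Beyond basic facts on weak convergence, we quote only Burkholder's inequality and Kolmogorov's tightness criterion. There are two further gains. The mixing rate $n^{-\theta}$ is needed only for some $\theta>2$, whereas \cite{Ha} requires $\theta>4w/(w-2)$ for summands in $L^w$, $w>4$. Moreover, the arithmetic hypotheses of \cite{Ha} can be dropped if $N$ is kept in a residue class.

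Most of our tools have well known origins. The neighborhoods of dependence and the decoupling of interlaced blocks are those of \cite{Ha18}. Expansions into martingale projections go back to Hannan \cite{Han} and McLeish \cite{McL}. Martingales, and conditional expectation estimates like the one in Section \ref{Mom}, were brought to nonconventional sums in \cite{KV}. The characteristic function argument is Bolthausen's form \cite{Bol} of the method of Stein \cite{St} and Tikhomirov \cite{Tik}. The lattice point argument is in the spirit of Jarn\'ik \cite{Jar}, and the limit of the correlations along a line has the same form as in \cite{KV,HK,Ha}.

\section{Limit theorems for polynomial arrays}
\subsection{Preliminaries}
We work in the setting of \cite{Ha}. Let $\xi_k$, $k\ge0$, be random vectors in $\bbR^\wp$ with a common law $\mu$, such that the law of $(\xi_k,\xi_l)$ depends only on $l-k$. Let $\cF_{k,l}$, $-\infty\le k\le l\le\infty$, be $\sigma$-algebras which increase with the interval $[k,l]$. Write $\|\cdot\|_p$ for the $L^p$ norm, put $\xi_k^r=\bbE[\xi_k|\cF_{k-r,k+r}]$, and define
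\begin{align*}
\phi(r)&=\sup\{|P(B|A)-P(B)|:\ k\in\bbZ,\ A\in\cF_{-\infty,k},\ P(A)>0,\ B\in\cF_{k+r,\infty}\},\\
\beta_q(r)&=\sup_{k\ge0}\|\xi_k-\xi_k^r\|_q.
\end{align*}
The function $F:(\bbR^\wp)^\ell\to\bbR$ satisfies, with constants $K>0$, $\iota\ge0$ and $\kappa\in(0,1]$,
\begin{equation}\label{F}
\begin{gathered}
|F(x)|\le K\Big(1+\sum_i|x_i|^\iota\Big),\\
|F(x)-F(z)|\le K\Big(1+\sum_i(|x_i|^\iota+|z_i|^\iota)\Big)\sum_i|x_i-z_i|^\kappa .
\end{gathered}
\end{equation}
Throughout, $q_1(n,N),\dots,q_\ell(n,N)$ are polynomials with nonnegative integer coefficients, each of them involves $n$, and $q_i-q_j$ is nonconstant for $i\ne j$. In particular $q_i(\cdot,N)$ is strictly increasing on $[0,\infty)$ for every $N\ge1$.

\begin{assumption}\label{AMom}
For some $q\ge1$ and $v>0$ with $\frac\iota v+\frac\kappa q\le\frac14$, both $\|\xi_0\|_v$ and $\|\xi_0\|_q$ are finite.
\end{assumption}
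Since $q\ge1$, we may replace $v$ by $\max(v,1)$. Subtracting a constant from $F$, we also assume from now on that
\begin{equation}\label{center}
\int F\,d\mu^{\otimes\ell}=0.
\end{equation}

\begin{theorem}\label{LLN}
Suppose that Assumption \ref{AMom} holds and that for some $\gamma>1$,
\begin{equation}\label{gamma}
\phi(r)^{1/2}+\beta_q(r)^\kappa=O(r^{-\gamma}).
\end{equation}
Then $N^{-1/2}\cS_N(1)\to0$ almost surely.
\end{theorem}
The SLLN in \cite{Ha} assumes that $\sum_r r(\phi(r)^{1-4/w}+\beta_q(r)^\kappa)<\infty$ with $w>4$. This implies (\ref{gamma}), because $\phi(r')\le\phi(r)$ and $\beta_q(r')\le2\beta_q(r)$ for $r'\ge r$. For the CLT we use the following condition, which gives (\ref{gamma}) with $\gamma=\theta/2$.

\begin{assumption}\label{AMix}
For some $\theta>2$ we have $\phi(r)+\beta_q(r)^\kappa=O(r^{-\theta})$.
\end{assumption}

\subsection{Classes of polynomials}
The next two assumptions will serve only to exclude a periodic dependence on $N$.

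\begin{assumption}\label{A1}
Whenever $q_i$ and $q_j$ have degree one, with linear parts $a_in+b_iN$ and $a_jn+b_jN$, the number $\gcd(a_i,a_j)$ divides $b_i-b_j$.
\end{assumption}

We recall two notions from \cite{Ha}. The polynomials $q_i,q_j$ have \emph{exploding differences} if for each $\delta\in(0,1)$ there is $C_\delta>0$ such that, for all large $N$,
\[
\min_{m\in[\delta N,N]}|q_j(m,N)-q_i(n,N)|\ge C_\delta N
\]
for all but at most $\delta N$ of the integers $n\in[\delta N,N]$. Next, write the homogeneous part of degree $k$ of $q_i$ as $N^kQ_{i,k}(n/N)$. Polynomials $q_i,q_j$ of the same degree $k>1$ are \emph{linearly related} if $Q_{i,k},Q_{j,k}$ are nonconstant and, for some $c>0$ and $c'\in\bbR$,
\[
Q_{j,k}(cy)\equiv Q_{i,k}(y),\qquad Q_{i,k-1}(y)-Q_{j,k-1}(cy)\equiv c'Q_{j,k}'(cy).
\]

\begin{assumption}\label{A2}
If $i\ne j$ and both $q_i$ and $q_j$ are nonlinear, then they are linearly related or have exploding differences.
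\end{assumption}

\begin{remark}
We have corrected two misprints in the hypotheses of \cite{Ha}, and both corrections are necessary. First, the moment assumption there asks that $\frac\iota v+\frac\kappa q<\frac1w<\frac14$, but has $\|\xi_n\|_w$ in place of $\|\xi_n\|_v$. Read literally, it puts no restriction on $\iota$, and the summands need not be integrable. Second, the divisibility condition is printed with the letters $a$ and $b$ interchanged. Assumption \ref{A1} is the condition of \cite{book}, as stated in the introduction of \cite{Ki19}. The printed version admits $q_1=2n+N$ and $q_2=2n+2N$. For independent symmetric signs $\xi_k$ and $F=x_1+x_2$, these give $\bbE\cS_N(1)^2=3$ for even $N$ and $2$ for odd $N$. (A similar example is given in \cite{book}; see \cite{Ki19}.) Such polynomials are covered by part (i) of the next theorem.
\end{remark}

\subsection{Limiting covariances and the CLT}
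\begin{theorem}\label{Var}
Let Assumptions \ref{AMom} and \ref{AMix} hold.

(i) There is an integer $M\ge1$, depending only on $q_1,\dots,q_\ell$, such that the limits
\begin{equation}\label{b}
b(t,s)=\lim_N\bbE[\cS_N(t)\cS_N(s)],\qquad t,s\in[0,1],
\end{equation}
exist as $N\to\infty$ in any fixed residue class modulo $M$.

(ii) Under Assumptions \ref{A1} and \ref{A2} one can take $M=1$, so that the limits exist as $N\to\infty$ without restriction.
\end{theorem}
By (\ref{means}) below $\bbE\cS_N(t)\to0$, so $b(t,s)$ is also the limit of the covariances.

\begin{theorem}\label{CLT}
Let Assumptions \ref{AMom} and \ref{AMix} hold, and let $N\to\infty$ along any sequence for which the limits (\ref{b}) exist. Then $\cS_N$ converges in distribution, in the Skorokhod space $D[0,1]$, to a continuous centered Gaussian process with covariance $b$.
\end{theorem}

\subsection{Outline of the proofs}
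We suppress $N$ in the notation
\[
\tau_n=(q_1(n,N),\dots,q_\ell(n,N)),\qquad F_n=F(\xi_{\tau_n}),\qquad 1\le n\le N,
\]
where $\xi_\tau=(\xi_k)_{k\in\tau}$ for a tuple or set of times $\tau$; the symbol $\xi^r_\tau$ has the analogous meaning. Put
\[
d(n,m)=\min_{i,j}|q_i(n,N)-q_j(m,N)|.
\]
Strict monotonicity has two consequences which we use repeatedly. Each time occurs in at most $\ell$ of the tuples $\tau_n$, and for given $n$ and $k$ at most $2\ell^2$ indices $m$ satisfy $d(n,m)=k$.

Section \ref{Poly} shows that all but $o(N)$ of the pairs with $d(n,m)<R$ lie on finitely many lines, and Section \ref{Exp} shows that pairs with large $d(n,m)$ contribute little to the covariance. Section \ref{Mom} contains the moment inequality. Theorems \ref{Var} and \ref{CLT} are proved in Sections \ref{Cov} and \ref{Stein}, independently of each other. The letter $C$ denotes constants which depend only on the data in our assumptions, unless stated otherwise.

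\section{Differences of bivariate polynomials}\label{Poly}
\begin{lemma}\label{sum}
If $D(x,N)$ is a nonconstant polynomial with rational coefficients and $\gamma>1$, then $\sum_{n=1}^N(1+|D(n,N)|)^{-\gamma}$ is bounded in $N$.
\end{lemma}
\begin{proof}
We may clear denominators and take $N$ large. If $D$ involves $x$, then $D(\cdot,N)$ takes each integer value at most $\deg D$ times. Otherwise $|D|\ge N/2$.
\end{proof}

By a \emph{line} we mean a function $L(x,N)=c_1x+c_2N+c_3$ with rational coefficients and $c_1>0$. For a line $L$, indices $i,j$ and $u\in\bbZ$ put
\begin{align*}
\Lambda_N(L)&=\{(n,m)\in\{1,\dots,N\}^2:\ m=L(n,N)\},\\
Z_N(i,j,u)&=\{(n,m)\in\{1,\dots,N\}^2:\ q_j(m,N)-q_i(n,N)=u\}.
\end{align*}

\begin{proposition}\label{line}
Fix $i,j,u$ and suppose that the cardinality of $Z_N=Z_N(i,j,u)$ is not $o(N)$. Then there is a line $L$ such that
\begin{equation}\label{id}
q_j(L(x,N),N)-q_i(x,N)\equiv u,
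\end{equation}
and $Z_N=\Lambda_N(L)$ for all $N$. Its coefficients $c_1,c_2$ depend only on $i$ and $j$.
\end{proposition}
\begin{proof}
Write $f=q_i(\cdot,N)$, $g=q_j(\cdot,N)$ and $k=\max(\deg q_i,\deg q_j)$. Let $N\to\infty$ along a sequence on which $|Z_N|\ge\ve N$, where $\ve>0$.

We first find $k+1$ collinear points. The set $Z_N$ is a chain, strictly increasing in both coordinates. Discard its first $[\ve N/2]$ points, so that all remaining coordinates exceed $\ve N/2$, and cut the rest into consecutive groups of $k+1$ points. There are at least $[\ve N/(2k+2)]$ full groups, and their diameters add up to at most $2N$. Hence one of them has diameter at most a constant $K_0$. Let $(n,m)$ be its first point and $(n+a,m+b)$ any other, so that $1\le a,b\le K_0$ and
\[
f(n+a)-f(n)=g(m+b)-g(m).
\]
Since $f'$ has nonnegative coefficients, $f'(n)\le f'(x)\le(1+K_0/n)^kf'(n)$ on $[n,n+K_0]$, and similarly for $g'$. By the mean value theorem,
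\[
\frac ba=\big(1+O(N^{-1})\big)\frac{f'(n)}{g'(m)}.
\]
Thus the ratio of any two of the slopes $b/a$ in the group tends to $1$. These ratios belong to a fixed finite set, so for large $N$ all the slopes coincide. The group therefore lies on a line $y=c_1x+h_N$, with $c_1=b/a$, $ah_N\in\bbZ$ and $h_N=O(N)$. Passing to a subsequence, we may assume that $a$ and $b$ are fixed. A polynomial of degree at most $k$ with $k+1$ roots vanishes, whence
\begin{equation}\label{idN}
q_j(c_1x+h_N,N)=q_i(x,N)+u\quad\text{for all }x.
\end{equation}

Next we identify $h_N$. Write $q_j(y,N)=A(N)y^e+B(N)y^{e-1}+\cdots$ with $e\ge1$ and $A(N)>0$. The coefficient of $x^{e-1}$ on the left of (\ref{idN}) is $c_1^{e-1}(eA(N)h_N+B(N))$, and on the right it is a polynomial in $N$. So $h_N$ is given by a rational function of $N$ over $\bbQ$, and division with remainder yields $h_N=h(N)+o(1)$ with $h\in\bbQ[N]$. As $h_N=O(N)$, we have $h(N)=c_2N+c_3$. The numbers $h_N-h(N)$ have bounded denominators, so they eventually vanish. Hence (\ref{id}) holds for infinitely many $N$, and therefore identically.

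Now let $N\ge1$ be arbitrary. Clearly $\Lambda_N(L)\subset Z_N$. Conversely, let $(n,m)\in Z_N$ and define $x$ by $L(x,N)=m$. By (\ref{id}), $f(x)=f(n)$ and $g(L(n,N))=g(m)$. If $x<0$ then $L(n,N)>m$, contradicting the second equality. So $x\ge0$, and the first equality gives $x=n$.

Finally, suppose that a line $L'$ satisfies (\ref{id}) with $u'$ in place of $u$. Since $g'\ge1$ on $[1,\infty)$, we get $|L(x,N)-L'(x,N)|\le|u-u'|$ for every $N\ge1$ and all large $x$. Thus $L-L'$ is constant.
\end{proof}

Let $\den(c_1)$ be the denominator of $c_1$ in lowest terms.

\begin{corollary}\label{period}
Under Assumptions \ref{A1} and \ref{A2}, every line given by Proposition \ref{line} satisfies $\den(c_1)c_2\in\bbZ$.
\end{corollary}
\begin{proof}
If $i=j$, comparison with the line $L'=x$ gives $c_2=0$. Let $i\ne j$. The substitution $(x,N)\mapsto(L(x,N),N)$ is affine and invertible, so by (\ref{id}) the polynomials $q_i$ and $q_j$ have the same degree $k$. If $k=1$, then $c_1=a_i/a_j$ and $c_2=(b_i-b_j)/a_j$, so that $\den(c_1)c_2=(b_i-b_j)/\gcd(a_i,a_j)\in\bbZ$.

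Let $k>1$. A point of $Z_N$ is determined by either of its coordinates. Exploding differences would therefore give $|Z_N|\le3\delta N$ for every $\delta$ and all large $N$, which is excluded. Hence $q_i$ and $q_j$ are linearly related, and the terms of degree $k$ in (\ref{id}) give $Q_{j,k}(c_1y+c_2)=Q_{i,k}(y)=Q_{j,k}(cy)$. Since $Q_{j,k}$ is strictly increasing on $[0,\infty)$, we have $c_1y+c_2=cy$ for all large $y$, and so $c_2=0$.
\end{proof}

\section{Expectation estimates}\label{Exp}
In this section and the next we assume only Assumption \ref{AMom} and (\ref{gamma}). The pair $(H,p)$ stands for either $(F,4)$ or $(F\otimes F,2)$, where $(F\otimes F)(x,y)=F(x)F(y)$, and $\tau$ is a tuple of $\ell$ or $2\ell$ times, respectively. We start with three standard observations.

First, let $\eta=(\eta_i)$ and $\eta'=(\eta_i')$ be random tuples such that each pair $(\eta_i,\eta_i')$ has the law of $(\xi_k,\xi_k^r)$ for some $k$. Whatever the dependence between the pairs, (\ref{F}), Assumption \ref{AMom} and H\"older's inequality give
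\begin{equation}\label{approx}
\|H(\eta)\|_p+\|H(\eta')\|_p\le C,\qquad \|H(\eta)-H(\eta')\|_p\le C\beta_q(r)^\kappa.
\end{equation}
(If $\xi_k$ is $\cF_{k,k}$-measurable for all $k$, then $\eta=\eta'$. In that case all our proofs apply to any Borel $F$ satisfying the first bound in (\ref{F}).)

Second, say that probability measures $\nu,\nu'$ are \emph{$\ve$-close} if $|\nu(B)-\nu'(B)|\le\ve$ for all Borel sets $B$. Then $|\nu-\nu'|$ has mass at most $2\min(\ve,1)$, and H\"older's inequality for this measure gives
\begin{equation}\label{TV}
\Big|\int h\,d\nu-\int h\,d\nu'\Big|\le2\sqrt\ve\,\Big(\int|h|^p\,d(\nu+\nu')\Big)^{1/p},\qquad p\ge2.
\end{equation}

Third, if a random vector $V$ is $\cF_{k+r,\infty}$-measurable and $\cG\subset\cF_{-\infty,k}$, then
\begin{equation}\label{cond}
\text{the conditional law of $V$ given $\cG$ is a.s.\ $\phi(r)$-close to the law of $V$.}
\end{equation}
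Indeed, $|P(V\in B|\cG)-P(V\in B)|\le\phi(r)$ a.s.\ for each $B$ by the definition of $\phi$, and it suffices to let $B$ range over a countable generating algebra.

The following is a form of the decoupling estimate in Section 3 of \cite{Ha18}.

\begin{lemma}\label{dec}
Let $A_1,\dots,A_s$ be finite sets of times at mutual distances at least $3r$, with $|A_2\cup\dots\cup A_s|\le2\ell$. Then the joint law of $\xi^r_{A_1},\dots,\xi^r_{A_s}$ is $C\phi(r)$-close to the product of their laws.
\end{lemma}
\begin{proof}
List $\bigcup_jA_j$ in increasing order and cut it into maximal runs $B_1,\dots,B_J$ of elements from a single $A_j$; then $J\le4\ell+1$. By (\ref{cond}) and induction, the joint law of the vectors $\xi^r_{B_i}$ is $J\phi(r)$-close to the product of their laws. The same holds for the runs within each $A_j$. So both measures in the statement are $C\phi(r)$-close to the product of the laws of all the runs.
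\end{proof}

\begin{corollary}\label{deccor}
(i) Split the entries of $\tau$ into groups, and let $\delta$ be the least distance between entries of different groups. Let $\tilde\xi_\tau$ be obtained from $\xi_\tau$ by making the groups independent, keeping the law of each. Then
\[
|\bbE H(\xi_\tau)-\bbE H(\tilde\xi_\tau)|\le C(1+\delta)^{-\gamma}.
\]

(ii) Let $A$ be a finite set of times at distance at least $3r$ from $\tau_n$, and let $G$ be a complex Borel function of $\xi_A^r$ with $|G|\le1$. Then $|\bbE[F_nG]|\le|\bbE F_n|+Cr^{-\gamma}$.
\end{corollary}
\begin{proof}
In (i) we may assume that $\delta\ge3$, and we take $r=[\delta/3]$. By (\ref{approx}), replacing each $\xi_k$ by $\xi_k^r$ changes either expectation by at most $C\beta_q(r)^\kappa$. After this replacement they differ by at most $C\phi(r)^{1/2}$, by Lemma \ref{dec}, (\ref{TV}) and (\ref{approx}). In (ii) the same two steps, applied to $F(\xi_{\tau_n})G$, compare $\bbE[F_nG]$ with $\bbE F_n\,\bbE G$.
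\end{proof}

Apply (i) to $\tau_n$, split into single entries. By (\ref{center}), and Lemma \ref{sum} for the polynomials $q_i-q_j$,
\begin{equation}\label{means}
\sum_{n=1}^N|\bbE F_n|\le C.
\end{equation}
With the two groups $\tau_n$ and $\tau_m$, part (i) gives $|\mathrm{Cov}(F_n,F_m)|\le C(1+d(n,m))^{-\gamma}$. Summing and using (\ref{means}), we obtain for every $R\ge1$,
\begin{equation}\label{tail}
\frac1N\sum_{d(n,m)\ge R}|\bbE[F_nF_m]|\le CR^{1-\gamma}+\frac CN.
\end{equation}

\section{Growth of moments and the SLLN}\label{Mom}
Burkholder's inequality (Theorem 2.10 in \cite{HH}), followed by Minkowski's, states that martingale differences $D_k$ satisfy $\|\sum_kD_k\|_p^2\le C_p\sum_k\|D_k\|_p^2$ for $p\ge2$. We apply it along the time axis of the process $\xi$, so that the order of the $q_i$'s plays no role.

\begin{proposition}\label{moment}
Let $\cT$ be a finite family of tuples such that each time occurs in at most $\Delta$ of them, and let $\alpha_\tau\in[-1,1]$. Then
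\[
\Big\|\sum_{\tau\in\cT}\alpha_\tau\big(H(\xi_\tau)-\bbE H(\xi_\tau)\big)\Big\|_p^2\le C\Delta|\cT|.
\]
\end{proposition}
\begin{proof}
Let $\cG_{-1}$ be the trivial $\sigma$-algebra, and for $k\ge0$ put $\cG_k=\cF_{-\infty,k}$ and $\Pi_k=\bbE[\,\cdot\,|\cG_k]-\bbE[\,\cdot\,|\cG_{k-1}]$. By (\ref{approx}), $H(\xi_\tau)$ is the $L^p$ limit of $H(\xi^r_\tau)$, and so $H(\xi_\tau)-\bbE H(\xi_\tau)=\sum_{k\ge0}\Pi_kH(\xi_\tau)$ in $L^p$. We claim that
\begin{equation}\label{proj}
\|\Pi_kH(\xi_\tau)\|_p\le C(1+\dist(k,\tau))^{-\gamma}.
\end{equation}
We may assume that $r=[\frac12\dist(k,\tau)]\ge1$. Write $H(\xi^r_\tau)=H(U,V)$, where $U$ collects the entries with times before $k$ and $V$ those with times after $k$. Then $U$ is $\cG_{k-1}$-measurable and $V$ is $\cF_{k+r,\infty}$-measurable. Let $h(x)=\bbE H(x,V)$, and let $\tilde V$ be a copy of $V$ independent of $U$. For both $\cG=\cG_{k-1}$ and $\cG=\cG_k$, we obtain from (\ref{cond}) and (\ref{TV}) that
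\[
\big\|\bbE[H(U,V)|\cG]-h(U)\big\|_p\le2\phi(r)^{1/2}\big(\bbE|H(U,V)|^p+\bbE|H(U,\tilde V)|^p\big)^{1/p}.
\]
The last factor is bounded by (\ref{approx}). Subtracting, we get $\|\Pi_kH(\xi^r_\tau)\|_p\le C\phi(r)^{1/2}$, and (\ref{proj}) follows from (\ref{approx}) and (\ref{gamma}).

Now let $s_k=\sum_{\tau\in\cT}(1+\dist(k,\tau))^{-\gamma}$. Since $\gamma>1$, we have $\sup_ks_k\le C\Delta$ and $\sum_ks_k\le C|\cT|$. By Burkholder's inequality and (\ref{proj}), the squared norm in the statement is at most $C\sum_ks_k^2\le C\Delta|\cT|$.
\end{proof}

Taking $H=F$ and $\Delta=\ell$, and using (\ref{means}), we get for all $I\subset\{1,\dots,N\}$ and $\alpha_n\in[-1,1]$,
\begin{equation}\label{four}
\Big\|\sum_{n\in I}\alpha_nF_n\Big\|_4\le C|I|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{LLN}]
By (\ref{four}), $\bbE\sum_N|N^{-1/2}\cS_N(1)|^4\le C\sum_NN^{-2}<\infty$.
\end{proof}

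\section{Limiting covariances: proof of Theorem \ref{Var}}\label{Cov}
Let $L$ be a line given by Proposition \ref{line}. We first show that there is a number $\rho(L)$ such that
\begin{equation}\label{rho}
\sup_N\sum_{(n,m)\in\Lambda_N(L)}|\bbE[F_nF_m]-\rho(L)|<\infty.
\end{equation}
On $\Lambda_N(L)$ the entries of $(\tau_n,\tau_m)$ are the values at $x=n$ of the $2\ell$ polynomials $q_i(x,N)$ and $q_j(L(x,N),N)$. Put two of these polynomials in the same group if their difference is constant. The differences $q_i-q_j$, $i\neq j$, are nonconstant and remain so after an invertible affine substitution. Hence a group contains at most one polynomial of each of the two kinds. The variables $\xi_k$ in a group are thus a single one, or a pair with a fixed time lag, and their law does not depend on $n$ or $N$. Let $\rho(L)$ be the integral of $F\otimes F$ against the product of these laws. By Corollary \ref{deccor}(i),
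\[
|\bbE[F_nF_m]-\rho(L)|\le C\sum_D(1+|D(n,N)|)^{-\gamma},
\]
where $D$ ranges over the differences of polynomials from different groups. Lemma \ref{sum} now gives (\ref{rho}).

Next we count points. Let $\chi_L(N)$ be $1$ if $\den(c_1)(c_2N+c_3)\in\bbZ$, and $0$ otherwise. The integers $n$ with $L(n,N)\in\bbZ$ form one residue class modulo $\den(c_1)$ in the first case, and there are none in the second. Therefore
\begin{equation}\label{count}
\frac1N\big|\Lambda_N(L)\cap([0,Nt]\times[0,Ns])\big|=\frac{\chi_L(N)\lambda_L(t,s)}{\den(c_1)}+o(1),
\end{equation}
where $\lambda_L(t,s)$ is the length of $\{x\in[0,t]:0\le c_1x+c_2\le s\}$. Proposition \ref{line} produces at most $\ell^2$ pairs $(c_1,c_2)$, so there is $M\ge1$ with $M\den(c_1)c_2\in\bbZ$ for all of them. Under Assumptions \ref{A1} and \ref{A2} we can take $M=1$, by Corollary \ref{period}. From now on $N$ stays in one residue class modulo $M$. Then no $\chi_L=\chi_L(N)$ depends on $N$.

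Fix $R\ge1$. The set of pairs with $d(n,m)<R$ is the union of the sets $Z_N(i,j,u)$ with $|u|<R$. By Proposition \ref{line} it consists of $o(N)$ points together with the sets $\Lambda_N(L)$, where $L$ ranges over a finite set $\cL_R$ of lines which does not depend on $N$. For large $N$, the sets $\Lambda_N(L)$ of two distinct lines share at most one point. As $|\bbE[F_nF_m]|\le C$, it follows from (\ref{tail}), (\ref{rho}) and (\ref{count}) that
\[
\limsup_N\Big|\bbE[\cS_N(t)\cS_N(s)]-\sum_{L\in\cL_R}\frac{\rho(L)\chi_L\lambda_L(t,s)}{\den(c_1)}\Big|\le CR^{1-\gamma}.
\]
The sum does not depend on $N$, and $R$ is arbitrary. Hence $\bbE[\cS_N(t)\cS_N(s)]$ is a Cauchy sequence, which proves both parts of the theorem. \qed

\section{The functional CLT: proof of Theorem \ref{CLT}}\label{Stein}
\subsection{Finite dimensional distributions}
Fix times $t_j\in[0,1]$ and reals $z_j$, finitely many, with $\sum_j|z_j|\le1$. Write
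\[
W=\sum_jz_j\cS_N(t_j)=\sum_{n=1}^NY_n,\qquad Y_n=N^{-1/2}\alpha_nF_n,\quad|\alpha_n|\le1.
\]
By hypothesis $\bbE W^2\to\sigma^2=\sum_{j,k}z_jz_kb(t_j,t_k)$. By the Cram\'er--Wold device it suffices to show that $\psi_N(\lambda)=\bbE e^{\ii\lambda W}$ tends to $e^{-\sigma^2\lambda^2/2}$. The estimates below are uniform for $\lambda$ in a bounded interval, on which $C$ may depend.

Take $\gamma=\theta/2$ and $r=\lceil N^\zeta\rceil$ with $\frac1\theta<\zeta<\frac12$, so that
\[
Nr^{-\theta}\to0\quad\text{and}\quad rN^{-1/2}\to0.
\]
Write $m\sim n$ if $d(n,m)<3r$. Each $n$ has at most $Cr$ such neighbors. Put
\[
W_n=\sum_{m\sim n}Y_m,\qquad V=\sum_nY_nW_n.
\]
Since $|e^{\ii\lambda W}-e^{\ii\lambda(W-W_n)}-\ii\lambda W_ne^{\ii\lambda W}|\le\lambda^2W_n^2/2$, we have
\begin{equation}\label{stein}
\bbE[We^{\ii\lambda W}]=\sum_n\bbE[Y_ne^{\ii\lambda(W-W_n)}]+\ii\lambda\bbE[Ve^{\ii\lambda W}]+O\Big(\sum_n\bbE[|Y_n|W_n^2]\Big).
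\end{equation}
We treat the three terms in turn.

Let $G_n$ be obtained from $e^{\ii\lambda(W-W_n)}$ by replacing every $\xi_k$ by $\xi_k^r$. By (\ref{approx}) the two differ by at most $CN^{1/2}r^{-\theta}$ in $L^2$, while $\|Y_n\|_2\le CN^{-1/2}$. Corollary \ref{deccor}(ii) applies to $G_n$. Together with (\ref{means}), this bounds the first term by
\[
C\big(Nr^{-\theta}+N^{1/2}r^{-\theta/2}+N^{-1/2}\big)\to0.
\]

For the second term, note that $NV=\sum_{m\sim n}\alpha_n\alpha_mF_nF_m$, the sum being over pairs. There are at most $CNr$ tuples $(\tau_n,\tau_m)$ with $m\sim n$, and each time occurs in at most $Cr$ of them. Proposition \ref{moment} with $H=F\otimes F$ gives
\[
\|V-\bbE V\|_2\le CrN^{-1/2}\to0.
\]
Also $\bbE W^2-\bbE V\to0$ by (\ref{tail}). Thus $V\to\sigma^2$ in $L^2$, and the second term is $\ii\lambda\sigma^2\psi_N(\lambda)+o(1)$.

Finally, $\|W_n\|_4^2\le Cr/N$ by (\ref{four}), so the third term is at most
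\[
C\sum_n\|Y_n\|_2\|W_n\|_4^2\le CrN^{-1/2}\to0.
\]

Multiplying (\ref{stein}) by $\ii$, we conclude that $\psi_N'(\lambda)=-\lambda\sigma^2\psi_N(\lambda)+o(1)$. Hence the derivative of $e^{\sigma^2\lambda^2/2}\psi_N(\lambda)$ tends to $0$ locally uniformly. Since $\psi_N(0)=1$, we get $\psi_N(\lambda)\to e^{-\sigma^2\lambda^2/2}$. This includes the case $\sigma=0$.

\subsection{Tightness}
Let $\hat\cS_N$ be the polygonal function which agrees with $\cS_N$ at the points $n/N$. Then
\[
\bbE\sup_t|\hat\cS_N(t)-\cS_N(t)|^4\le N^{-2}\sum_n\bbE F_n^4\le C/N.
\]
Moreover, $\hat\cS_N(0)=0$ and
\[
\bbE|\hat\cS_N(t)-\hat\cS_N(s)|^4\le C|t-s|^2.
\]
Indeed, for $|t-s|\ge1/N$ this is (\ref{four}) with $|I|\le3N|t-s|$, and otherwise the increment has $L^4$ norm at most $CN^{1/2}|t-s|\le C|t-s|^{1/2}$. By Kolmogorov's criterion (Theorem 12.3 in \cite{Bil}), continuous processes with these two properties are tight in $C[0,1]$. So $\hat\cS_N$ converges in $C[0,1]$ to a centered Gaussian process with covariance $b$, and $\cS_N$ has the same limit in $D[0,1]$. \qed

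\section{Applications}
Assumptions \ref{AMom} and \ref{AMix} are weaker than their counterparts in \cite{Ha}. Our theorems therefore apply to the $\phi$-mixing examples described there, among them Doeblin chains, Gibbs measures on mixing subshifts of finite type and the Gauss map. We do not revisit the extension to Young towers, or the criteria for $b(1,1)>0$, given in that paper.

As an illustration, let $\xi_0,\xi_1,\dots$ be the decimal digits of a uniformly distributed point of $[0,1)$, and fix digits $e_1,\dots,e_\ell$. Let $R_N(t)$ count the $n\le Nt$ such that $\xi_{q_i(n,N)}=e_i$ for all $i$. Then $N^{-1/2}(R_N(t)-10^{-\ell}[Nt])$ converges to a Gaussian process along each residue class modulo $M$, whether or not Assumptions \ref{A1} and \ref{A2} hold. For instance, $q_1=(2n)^2$ and $q_2=(2n+N)^2$ violate Assumption \ref{A2}. Here the lines are $x$ and $x\pm N/2$, so the functional CLT holds along even $N$ and along odd $N$.

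\end{document}
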